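# On the vanishing of Whittaker coefficients of lifts from $\mathrm{GL}_{2n}$ to metaplectic groups

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns the central values $L(\tau\otimes\chi_d,1/2)$, where $\tau$ is an irreducible, automorphic, cuspidal representation of $\mathrm{GL}_{2n}(\mathbb A)$ such that $L^S(\tau,\Lambda^2,s)$ has a pole at $s=1$. Here $\mathbb A$ is the adele ring of a number field $F$, and $\chi_d$ is the quadratic character attached to $d\in F^*/F^{*2}$.

These values govern the explicit lift of Ginzburg, Rallis and Soudry [G-R-S] from $\mathrm{GL}_{2n}$ to $\widetilde{\mathrm{Sp}}_{2n}$. The lift is made of Fourier–Jacobi coefficients of the residue of an Eisenstein series on $\mathrm{Sp}_{4n}(\mathbb A)$, and for $\tau\otimes\chi_d$ this residue is nonzero when

$$L(\tau\otimes\chi_d,1/2)\neq0 . \tag{0.1}$$

Condition (0.1) fails for local reasons if $\varepsilon(\tau\otimes\chi_d,1/2)=-1$. Call $d$ *exceptional* if this root number is $+1$ and (0.1) still fails. Two questions arise. Does (0.1) hold for some $d$ whenever the root numbers allow it? Can there be infinitely many exceptional $d$?

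For $n=1$ both answers are yes, by Waldspurger [W] and by Gouvêa and Mazur [G-M]. Random matrix heuristics of the kind in [C-K-R-S] suggest that exceptional classes become rarer as $n$ grows, so one might expect only finitely many of them in large rank. We show that there is no rank in which such finiteness holds in general.

THEOREM A. *Let $F$ be totally real, and let $M\ge4$ be an even integer such that $F(\mu_M)/F$ is cyclic of degree $2n$. There is an irreducible, automorphic, cuspidal representation $\tau$ of $\mathrm{GL}_{2n}(\mathbb A)$ with the following properties.*

1) *$L^S(\tau,\Lambda^2,s)$ has a pole at $s=1$, and $\varepsilon(\tau,1/2)=1$.*

2) *For every finite set of places $S$, there are infinitely many exceptional classes $d$ which are squares at all places of $S$.*

Every $n\geq1$ occurs. Choose a prime $p\equiv1 \pmod{2n}$, put $M=2p$, and let $F$ be the subfield of $\mathbb Q(\mu_p)$ of index $2n$. Also, every totally real field occurs for infinitely many $n$. Over $\mathbb Q$ we can count the exceptional classes.

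THEOREM B. *Let $F=\mathbb Q$, and let $M=4$ or $M=2p^k$, with $p$ an odd prime, so that $2n=\varphi(M)$. For large $X$, the number of squarefree integers $0<d\le X$ as in Theorem* A *is*

$$\gg_{\tau,S} X^{2/(M+2)}/\log X .$$

On the metaplectic group, Theorem A gives a single cuspidal representation for which the local-global principle for Whittaker models fails infinitely often. Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$, and put $\psi^d(x)=\psi(dx)$.

THEOREM C. *Let $\tau$ be as in Theorem* A. *There is an irreducible, genuine, automorphic, cuspidal representation $\sigma$ of $\widetilde{\mathrm{Sp}}_{2n}(\mathbb A)$, whose $\psi$-lift is $\tau$, with the following property. For infinitely many $d\in F^*/F^{*2}$, every local component $\sigma_\nu$ has a $\psi^d_\nu$-Whittaker model, while the $\psi^d$-Whittaker coefficient is identically zero on $\sigma$.*

The representation $\tau$ is induced from a Hecke character which occurs in the cohomology of the curve $y^2=x(1+ax^{M/2})$. Each $x\in F$ gives a rational point on a quadratic twist of the Jacobian, and a theorem of Kolyvagin type turns this point into a central zero. This device is due to Gouvêa and Mazur [G-M] for elliptic curves (see also [S-T]), and it is well known that it produces twists of positive rank of any hyperelliptic Jacobian. Closely related curves and their root numbers were studied by Stoll [St]. What is added here is a choice of the curve and of the base field which makes $\tau$ cuspidal, of a prescribed rank, and of root number $+1$ along the family. One ramified place serves for both the cuspidality and the root number.

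*Remark.* These results are modest, and they fall short of the main problem, which is the first of the two questions above. We do not prove (0.1) for any $d$, even for the representations constructed here. We also do not obtain every $n$ over $\mathbb Q$.

The paper is divided into three sections. Section 1 constructs the cusp form. Section 2 treats its root numbers and central values, and proves Theorems A and B. Theorem C is deduced in Section 3.

## 1. Construction of the cusp form

1. *The curve.* Let $F$ and $M$ be as in Theorem A. Put $N=M/2$ and $K=F(\mu_M)$, and let $K^+$ be the maximal totally real subfield of $K$. Since $K/F$ is cyclic, there is a finite place $u$ of $F$, prime to $M$, whose Frobenius element generates $\mathrm{Gal}(K/F)$. Fix $a\in\mathcal O_F$ with $\mathrm{ord}_u(a)=1$. If $F=\mathbb Q$, take $a$ to be the prime number $u$. Let $S_0$ consist of the archimedean places and the places dividing $aM$.

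Let $C$ be the smooth projective curve over $F$ given by

$$y^2=f(x),\qquad f(x)=x(1+ax^N). \tag{1.1}$$

It has genus $g=[N/2]\geq1$ and good reduction outside $S_0$. The group $\mu_M$ acts on $C$ by

$$[\zeta](x,y)=(\zeta^2x,\zeta y),$$

and $[-1]$ is the hyperelliptic involution. For $\gamma\in\mathrm{Gal}(\overline F/F)$ we have

$$\gamma\,[\zeta]\,\gamma^{-1}=[\gamma(\zeta)]. \tag{1.2}$$

LEMMA 1. *Each faithful character of $\mu_M$ occurs exactly once in $H^1(C)$.*

*Proof.* The differentials $x^idx/y$, $0\le i<g$, form a basis of the regular differentials, and $[\zeta]$ multiplies the $i$-th one by $\zeta^{2i+1}$. Hence the characters in $H^1(C)$ are $\zeta\mapsto\zeta^{j}$, for $j=\pm1,\pm3,\dots,\pm(2g-1)$. These exponents are distinct modulo $M$. They exhaust the odd classes, except for the class of $N$ when $N$ is odd, and that class is not prime to $M$. □

Let $J$ be the Jacobian of $C$, and let $\Phi_M$ be the cyclotomic polynomial. For a generator $\zeta_0$ of $\mu_M$, the abelian subvariety $\Phi_M([\zeta_0])J$ is the one whose homology carries the nonfaithful characters. It does not depend on $\zeta_0$, so by (1.2) it is defined over $F$. Put

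$$A=J/\Phi_M([\zeta_0])J .$$

By Lemma 1, $\dim A=\varphi(M)/2$. By (1.2), the ring $\mathbb Z[\zeta_0]$ acts on $A$ over $K$, and the ring $\mathbb Z[\zeta_0+\zeta_0^{-1}]$ acts over $K^+$.

2. *The Hecke character.* Fix a prime $\ell$ not divisible by $u$, and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Decompose

$$H^1(A_{\overline F},\overline{\mathbb Q}_\ell)=\bigoplus_{j\in(\mathbb Z/M)^*}V_j$$

into eigenlines for $\mu_M$. By (1.2), $\mathrm{Gal}(\overline F/F)$ permutes these lines, and the stabilizer of each line is $\mathrm{Gal}(\overline F/K)$. By the theory of complex multiplication [Se-T], the action of $\mathrm{Gal}(\overline F/K)$ on $V_1$ comes from an algebraic Hecke character of $K$. Let $\lambda$ be its unitary normalization, and define representations of Weil groups

$$\theta=\mathrm{Ind}_{W_K}^{W_{K^+}}\lambda,\qquad r=\mathrm{Ind}_{W_K}^{W_F}\lambda=\mathrm{Ind}_{W_{K^+}}^{W_F}\theta . \tag{1.3}$$

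They are unitary, and unramified outside $S_0$.

LEMMA 2. *At the place above $u$, the character $\lambda$ is tamely ramified, and its restriction to the units has order $M$. The representation $r$ is irreducible and symplectic, and $\det\theta=1$.*

*Proof.* Let $b^M=a$. The map $(x,y)\mapsto(b^2x,by)$ is a $\mu_M$-equivariant isomorphism from $C$ onto the curve $y^2=x(1+x^N)$, which has good reduction at $u$. Let $I_u$ be an inertia group at $u$. It fixes $K$, and it acts on $H^1(C)$ through the action of $\mu_M$ and the Kummer character

$$\kappa:I_u\longrightarrow\mu_M,\qquad \kappa(\gamma)=\gamma(b)/b ,$$

or its inverse. Since $\mathrm{ord}_u(a)=1$ and $u\nmid M$, the character $\kappa$ is tame and surjective. This proves the first assertion. It also shows that $I_u$ acts on the lines $V_j$ by pairwise distinct characters. So the conjugates of $\lambda$ under $\mathrm{Gal}(K/F)$ are distinct, and $r$ is irreducible.

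The cup product on $H^1(C)$ is invariant under $\mu_M$. It is therefore nondegenerate on $V_1\oplus V_{-1}$, which is the space corresponding to $\theta$. The Galois group acts on this alternating form through the inverse of the cyclotomic character, so in the unitary normalization $\det\theta=1$. Thus $\theta$ is symplectic, and so is $r$, which is induced from it. □

3. *Automorphic induction.* Since $K/F$ is cyclic and the conjugates of $\lambda$ are distinct, there is an irreducible, automorphic, cuspidal representation $\tau_0$ of $\mathrm{GL}_{2n}(\mathbb A)$ whose local parameters are the restrictions of $r$ ([A-C, Ch. 3], [H]). It is tempered at all places. Write $\chi_d$ also for the quadratic character attached to $d$ over an extension of $F$. Then

$$L(\tau_0\otimes\chi_d,s)=L(\theta\otimes\chi_d,s),\qquad \varepsilon(\tau_0\otimes\chi_d,1/2)=\varepsilon(\theta\otimes\chi_d,1/2). \tag{1.4}$$

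The order of the pole at $s=1$ of the $L$-function of a unitary representation of $W_F$ is the dimension of its space of invariants. By Lemma 2, $\Lambda^2r$ has a line of invariants. Hence

$$L^S(\tau_0\otimes\chi_d,\Lambda^2,s)=L^S(\Lambda^2r,s)\quad\text{has a simple pole at } s=1 . \tag{1.5}$$

Similarly, $\theta$ corresponds to a cuspidal representation $\pi$ of $\mathrm{PGL}_2(\mathbb A_{K^+})$. At each archimedean place the two lines $V_{\pm1}$ have Hodge types $(1,0)$ and $(0,1)$, in some order. So $\pi$ is generated by a Hilbert newform of parallel weight two.

## 2. Root numbers and central values

1. *The root numbers of the twists.* Put $\varepsilon(d)=\varepsilon(\tau_0\otimes\chi_d,1/2)$.

PROPOSITION 3. *Let $d,e\in F^*$, and assume that $e$ is a square at every place of $S_0$ other than $u$. Then*

$$\varepsilon(de)=\begin{cases}\ \ \,\varepsilon(d), & e\in F_u^{*2},\\ -\varepsilon(d), & \mathrm{ord}_u(e)\ \text{odd}.\end{cases}$$

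*Proof.* Put $\theta'=\theta\otimes\chi_d$ and $\chi=\chi_e$. For a place $w$ of $K^+$, let

$$\rho_w=\varepsilon(\theta'_w\otimes\chi_w,1/2)\,/\,\varepsilon(\theta'_w,1/2).$$

These local factors do not depend on the additive character, because the determinants are trivial. By (1.4), $\varepsilon(de)/\varepsilon(d)=\prod_w\rho_w$.

If $w$ does not lie above $S_0$, then $\theta_w$ is unramified. So $\theta'_w=\mu\oplus\mu^{-1}$ for some character $\mu$, and $\varepsilon(\theta'_w,1/2)=\mu(-1)$. The same formula applies to $\mu\chi_w$, and we get

$$\rho_w=\chi_w(-1). \tag{2.1}$$

Clearly (2.1) also holds when $\chi_w$ is trivial. Since $\prod_w\chi_w(-1)=1$, this settles the first case.

Assume that $\mathrm{ord}_u(e)$ is odd. By the choice of $u$, there is exactly one place $w$ of $K^+$ above it, and $K_w/K_w^+$ is an unramified quadratic extension. It remains to show that $\rho_w=-\chi_w(-1)$.

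The character $\chi_w$ is tamely ramified. Write $\theta'_w=\mathrm{Ind}\,\lambda'$ and $\chi'=\chi_w\circ N_{K_w/K_w^+}$. By Lemma 2 and the assumption $M\geq4$, both $\lambda'$ and $\lambda'\chi'$ have conductor exponent one. Let $\eta$ be the unramified quadratic character of $K_w^*$. Twisting by $\eta$ multiplies the root numbers of $\lambda'$ and $\lambda'\chi'$ by the same sign. By inductivity in degree zero,

$$\rho_w=\frac{\varepsilon(\lambda'\chi'\eta,1/2,\psi_w\circ\mathrm{tr})}{\varepsilon(\lambda'\eta,1/2,\psi_w\circ\mathrm{tr})},$$

where $\psi_w$ is a nontrivial additive character of $K_w^+$.

Since $\det\theta'_w=1$, the restriction of $\lambda'$ to $(K_w^+)^*$ is the unramified quadratic character. Hence $\lambda'\eta$ and $\lambda'\chi'\eta$ are trivial on $(K_w^+)^*$. By the theorem of Fröhlich and Queyrut [F-Q], the root number of such a character is its value at a nonzero element $\delta$ of trace zero. Take $\delta$ to be a unit. Then $\delta^2$ is a nonsquare unit of $K_w^+$, and

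$$\rho_w=\chi'(\delta)=\chi_w(-\delta^2)=-\chi_w(-1). \qquad\square$$

By Proposition 3 and weak approximation, there is a totally positive $e\in\mathcal O_F$ with $\varepsilon(e)=1$. Fix it, and define

$$\tau=\tau_0\otimes\chi_e . \tag{2.2}$$

By (1.5), $\tau$ satisfies part 1) of Theorem A. By Proposition 3 again,

$$\varepsilon(\tau\otimes\chi_d,1/2)=1,\quad\text{if } d \text{ is a square at all places of } S_0 . \tag{2.3}$$

2. *A family of central zeros.* We use the following theorem. It goes back to Kolyvagin and Logachev and to Zhang; for the general case, which includes forms with complex multiplication, see [N, Theorem B].

THEOREM 4. *Let $k$ be a totally real field. Let $B$ be an abelian variety over $k$, with an action, defined over $k$, of the ring of integers of a totally real field $L$ of degree $\dim B$. Assume that, for some embedding of $L$ in $\mathbb R$, the corresponding factor of $L(B/k,s)$ is $L(\pi',s-1/2)$, where $\pi'$ is generated by a Hilbert newform of parallel weight two and trivial central character. If $L(\pi',1/2)\neq0$, then $B(k)$ is finite.*

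PROPOSITION 5. *For all but finitely many $t\in F$ with $f(t)\neq0$,*

$$L(\tau_0\otimes\chi_{f(t)},1/2)=0 .$$

*Proof.* The point $P_0=(0,0)$ of $C$ is rational and is fixed by the hyperelliptic involution. Let $j:C\to A$ send $P$ to the image of the class of $P-P_0$. Then $j$ is defined over $F$, and $j(x,-y)=-j(x,y)$. The image of $j$ generates $A\ne0$, so $j$ has finite fibres.

Let $d=f(t)$, and put $Q_t=j(t,\sqrt d)$. The Galois group acts on $Q_t$ through $\chi_d$. So $Q_t$ defines an $F$-rational point of the quadratic twist $A^d$.

Torsion points have Néron–Tate height zero. By Northcott's theorem, $A$ has only finitely many torsion points of degree at most two over $F$. Hence, for all but finitely many $t$, the point $Q_t$ has infinite order, and $A^d(K^+)$ is infinite.

The ring $\mathbb Z[\zeta_0+\zeta_0^{-1}]$ is the ring of integers of a totally real field of degree $\dim A$, and it acts on $A^d$ over $K^+$. The factor of $L(A^d/K^+,s)$ which belongs to $V_1\oplus V_{-1}$ is $L(\pi\otimes\chi_d,s-1/2)$. Theorem 4 gives $L(\pi\otimes\chi_d,1/2)=0$, and (1.4) finishes the proof. □

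3. *Proof of Theorem* A. We may assume that $S\supset S_0$. Let $\nu_1\notin S$ be a finite place. Put $e_\nu=e$ for $\nu\in S$, and $e_{\nu_1}=e\varpi$, where $\varpi$ is a uniformizer at $\nu_1$. For $\nu\in S\cup\{\nu_1\}$, the set

$$U_\nu=\{t\in e_\nu F_\nu^{*2}\ :\ 1+at^N\in F_\nu^{*2}\}$$

is open. It is nonempty, since it contains all sufficiently small elements of $e_\nu F_\nu^{*2}$. By weak approximation, infinitely many $t\in F$ lie in all the $U_\nu$. Choose one to which Proposition 5 applies, and put $d=ef(t)$.

By (1.1), $d$ is a square at all places of $S$ and has odd order at $\nu_1$. By (2.2), $\tau\otimes\chi_d=\tau_0\otimes\chi_{f(t)}$, so $L(\tau\otimes\chi_d,1/2)=0$. By (2.3), $d$ is exceptional. Since $\nu_1$ was arbitrary, we obtain infinitely many square classes. □

4. *Proof of Theorem* B. Here $a$ and $e$ are positive integers. Assume again that $S\supset S_0$, and let $D$ be $8$ times the product of the primes in $S$. For a prime $q\equiv1\pmod D$, put

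$$t=eD^2q,$$

and let $d(q)$ be the squarefree part of $q(1+at^N)$. Then $d(q)\in ef(t)\,\mathbb Q^{*2}$.

Both $q$ and $1+at^N$ are positive and congruent to $1$ modulo $D$, so $d(q)$ is a square at all places of $S$. By Proposition 5 and (2.3), $d(q)$ is exceptional for all but finitely many $q$. Since $1+at^N$ is prime to $q$, we also have

$$q\mid d(q),\qquad d(q)\ll q^{N+1}. \tag{2.4}$$

Let $Y=cX^{1/(N+1)}$, where $c>0$ is so small that $d(q)\le X$ for all $q\le 2Y$. The interval $[Y,2Y]$ contains $\gg Y/\log X$ primes $q\equiv1\pmod D$. For large $X$, a positive integer not exceeding $X$ has at most $N+1$ prime factors in this interval. By (2.4), each value $d(q)$ is therefore taken at most $N+1$ times. Since $N+1=(M+2)/2$, the theorem follows. □

## 3. Whittaker coefficients on $\widetilde{\mathrm{Sp}}_{2n}$

1. *The representation $\sigma$.* Gan and Ichino [G-I] describe the part of the genuine discrete spectrum of $\widetilde{\mathrm{Sp}}_{2n}(\mathbb A)$ whose $\psi$-lift is $\tau$. It is cuspidal. A tensor product of members of the local packets occurs in it exactly when the product of their characters, evaluated at the nontrivial element of the global component group, equals $\varepsilon(\tau,1/2)$.

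Let $\sigma_\nu$ be the member attached to the trivial character. Since $\varepsilon(\tau,1/2)=1$, the representation $\sigma=\otimes\sigma_\nu$ is automorphic and cuspidal. Each $\sigma_\nu$ is tempered. It is the $\psi_\nu$-theta lift of the generic representation of split $\mathrm{SO}_{2n+1}(F_\nu)$ with the parameter of $\tau_\nu$, and it has a $\psi_\nu$-Whittaker model ([G-S], [G-Z]). We normalize Whittaker characters, locally and globally, to be compatible with the theta correspondence in this way.

2. *Proof of Theorem* C. Let $S\supset S_0$ contain the places where $\tau$ or $\psi$ is ramified, and let $d$ be one of the infinitely many classes provided by Theorem A.

If $\nu\in S$, then $d$ is a square at $\nu$. The Whittaker characters defined by $\psi_\nu$ and $\psi_\nu^d$ are then conjugate under the diagonal subgroup, so $\sigma_\nu$ has a $\psi_\nu^d$-Whittaker model. If $\nu\notin S$, then $\sigma_\nu$ is a constituent of a unitary genuine principal series. Such a principal series is irreducible [Sz], and it has a Whittaker model for every nondegenerate character.

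Assume that the $\psi^d$-Whittaker coefficient is nonzero on $\sigma$. By Furusawa's computation [F], the $\psi^d$-theta lift of $\sigma$ to split $\mathrm{SO}_{2n+1}(\mathbb A)$ is nonzero. The lifts to the smaller groups of the split tower vanish, because otherwise the unramified parameters of $\sigma$ would not be tempered. So this is the first occurrence, and the Rallis inner product formula [Y] implies that the standard $L$-function of $\sigma$ relative to $\psi^d$ is nonzero at $s=1/2$. This $L$-function is $L(\tau\otimes\chi_d,s)$, which contradicts the choice of $d$. □
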